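\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Dual Generalized Flow Polytopes: Rounding and Polynomial Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dual generalized flow polytopes are described by inequalities with at most one positive and at most one negative coefficient. We prove the polynomial Hirsch conjecture for this class: with $d$ variables and $m$ inequalities, the diameter is at most $m^3d^{O(1)}$, whatever the coefficients are.

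The proof needs boundedness on one side only, so it also covers the value polyhedra of deterministic Markov decision processes. For polytopes, the bound survives the addition of arbitrary two-variable covering inequalities.

Polynomial bounds were known for unit gains, and for the weaker notion of circuit diameter. Our argument cuts one-parameter families of feasible points into slabs and crosses each slab inside a face of much smaller dimension.

\medskip\noindent\textbf{Keywords:} Diameter $\cdot$ Generalized flows $\cdot$ Two variables per inequality.
\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{diameter} of \emph{dual generalized flow polyhedra}.

In a generalized flow problem, the flow sent along an arc is multiplied by a positive gain factor. The feasible region of the dual linear program has one variable per node. It is given by inequalities
\begin{equation}\label{eq:dual}
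y_j\le \gamma_e y_i+c_e \qquad\text{for all arcs } e=(i,j),
\end{equation}
with $\gamma_e>0$, possibly together with bounds on single variables. These are the \emph{monotone} systems with two variables per inequality (2VPI). Linear programs over them can be solved in strongly polynomial time by an interior point method~\cite{DKNOV}.

The diameter of a polyhedron is the largest distance between two vertices in its graph, and it is a lower bound on the worst-case number of simplex pivots. Santos~\cite{Santos} refuted the linear bound conjectured by Hirsch. The \emph{polynomial Hirsch conjecture} asks for a bound polynomial in the dimension and the number of inequalities. A quasi-polynomial bound holds for all polyhedra~\cite{KK,LGY}, and a counterexample to the polynomial conjecture has recently been reported by OpenAI (see~\cite{CW}). This leaves the task of deciding which classes of polytopes satisfy it.

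For flow problems, three of the four basic cases have a positive answer. Ordinary network flow polytopes satisfy the Hirsch bound~\cite{BDF}. Their duals, given by \eqref{eq:dual} with $\gamma\equiv1$, have diameter $O(dm)$~\cite{Balinski,BFH}. Kalai~\cite{Kalai} proved a polynomial bound for capacitated generalized flow polyhedra in 1992 (see also~\cite{DKK}). In the fourth case, the duals of generalized flows, the gains make the bounds based on subdeterminants or curvature~\cite{DH} arbitrarily large. Dadush, Kober and Koh~\cite{DKK} obtained a polynomial bound on the \emph{circuit} diameter of 2VPI polyhedra, and Natura~\cite{Natura} did so for all polyhedra. Circuit walks may pass through the interior, however, so these results do not bound the diameter. To our knowledge, the following questions have been open:
\emph{
\begin{enumerate}
\item[(i)] Do dual generalized flow polytopes have polynomial diameter?
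\item[(ii)] For deterministic Markov decision processes, the simplex method is strongly polynomial on the policy side~\cite{PY}. Does the dual polyhedron of value vectors at least have polynomial diameter?
\item[(iii)] Does a polynomial bound hold for 2VPI polytopes that also have covering inequalities $\alpha y_i+\beta y_j\ge c$ with $\alpha,\beta>0$?
\end{enumerate}
}

\paragraph*{Our results and techniques.}
We answer all three questions with one theorem. Consider a system of $m$ inequalities in $d$ variables, in which each inequality has at most two nonzero coefficients, at most one of them positive. If its solution set is bounded from above, then its diameter is $O(m^3d^C)$ for an absolute constant $C$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). No nondegeneracy assumption is needed.

Our argument bears some resemblance to the polyhedral method that Sanit\`a and Verberk~\cite[Section 3]{SV} developed for network bargaining games. They move one right-hand side across a slab that contains no vertex, and show that one edge of the polytope takes the optimum across it. The graph structure of the edge direction then limits the change in a count of components, which for them is the number of odd cycles. We also vary one parameter and cut its range into slabs. The count we follow is the number of components of the graph of tight inequalities that are still free to move.

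We cannot afford slabs in which nothing changes, since parametric shortest paths already have superpolynomially many breakpoints~\cite{Carstensen}. We therefore use a \emph{constant} number of slabs, and cross each inside a face in which the count has dropped by a \emph{constant factor}. The difficulty is to repeat this $O(\log d)$ times. It is possible because raising a variable only relaxes the bounds it imposes on the others. If a random half of the variables stays in place, then a bound that was the $k$-th tightest on some variable is typically still behind about $k/2$ others. We turn this into potentials that grow by only a constant factor per round.

In Section~\ref{sec:tools} we round every point of the polyhedron to a vertex. In Section~\ref{sec:moves} we show that moving one component changes the rounded vertex by polynomially many edge steps. In Section~\ref{sec:segments} we connect any two points by polynomially many such moves.

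Several ingredients come from earlier work. Contracting tight inequalities is used for unit gains in~\cite{BFH}. Choosing the contractions by coin flips is the random mate technique~\cite{MR}, and weighting constraints by their survival probability in a random sample follows Clarkson and Shor~\cite{CS}. A constant-factor loss for each constant-factor drop in dimension is also the shape of Kalai's bound~\cite{Kalai}. The only result we use without proof is Theorem~\ref{thm:larman}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Problem definition.}
Throughout, $P\subseteq\R^d$ is a nonempty polyhedron given by $m$ numbered inequalities, which we write with ``$\le$'' and call \emph{rows}. We assume:
\begin{enumerate}
\item[(P1)] every row has at most two nonzero coefficients, at most one of them positive;
\item[(P2)] every variable is bounded from above on $P$.
\end{enumerate}
A row is \emph{monotone} if it has at most one negative coefficient. By (P2), $P$ is pointed. By (P1), $P$ contains the componentwise maximum $u\vee v$ of any two of its points.

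\begin{theorem}[Larman~\cite{Larman}; see \cite{EHRR} for unbounded polyhedra]\label{thm:larman}
A pointed polyhedron of dimension at most $k$ with at most $m$ facets has diameter at most $2^km$.
\end{theorem}

\paragraph*{Notation.}
We fix $\theta:=0.999$ and $n_0:=10^6$. The letters $n$ and $\nu$ denote positive reals that serve as upper bounds on numbers of coordinates. All constants hidden in $O(\cdot)$ are absolute. An empty minimum is $\infty$.

\subsection{Flats and Moves}

A \emph{flat} is a nonempty affine subspace obtained by turning some monotone rows into equations. If $L$ is a flat, then $P\cap L$ is a face of $P$ of dimension at most $\dim L$. For $x\in P$, we let $L(x)$ be the flat of all monotone rows that are tight at $x$. It is the smallest flat containing $x$.

\begin{proposition}
Every flat has the form $L=\{p+\sum_{j\in V}x_jg^j : x\in\R^V\}$, where the $g^j$ are nonzero nonnegative vectors with disjoint supports. These vectors are unique up to positive scaling.
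\end{proposition}
\begin{proof}
The direction space of $L$ is given by equations $y_i=0$ and $y_j=\gamma y_i$ with $\gamma>0$. On each connected component of the graph of these equations, the solutions are either $\{0\}$ or the multiples of one positive vector. The $g^j$ are the support-minimal solutions, which gives uniqueness.
\end{proof}

We call the $x_j$, and their indices $j\in V$, the \emph{coordinates} of $L$. They are determined up to increasing affine changes, and they induce the same partial order on $L$ as $\R^d$ does. In these coordinates the rows again satisfy (P1), and monotone rows stay monotone. Consider turning one more monotone row, not constant on $L$, into an equation. This either \emph{fixes} one coordinate, or \emph{merges} two by making one an increasing affine function of the other.

An \emph{arc} of $L$ is a row that has a positive coefficient in the coordinates of $L$. An arc $e$ with two nonzero coefficients reads $x_j\le f_e(x_i)$, where $i\ne j$ and $f_e$ is affine and strictly increasing. It has \emph{tail} $i$ and \emph{head} $j$. An arc of the form $x_j\le c$ has head $j$, a dummy tail $0\notin V$, and $f_e\equiv c$. We write $i\to j$ if there is an arc from $i$ to $j$.

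For $x\in P\cap L$, define
\[
\beta_{ij}(x):=\min\{f_e(x_i): e \text{ is an arc from } i \text{ to } j\},
\qquad
\tp_j(x):=\min_{i\in V\cup\{0\}}\beta_{ij}(x).
\]
We have $x_j\le\tp_j(x)<\infty$ by (P2). Every $i$ attaining the second minimum is a \emph{parent} of $j$ at $x$.

\begin{definition}
A \emph{move} in $L$ is a pair $(x,x')$ of points of $L$ with $x\in P$ and $x\le x'\le\tp(x)$. Its \emph{support} is $\{j\in V:x_j<x'_j\}$. A \emph{unit move} has a support of size one.
\end{definition}

The endpoint $x'$ of a move lies in $P$. Indeed, every arc satisfies $x'_j\le f_e(x_i)\le f_e(x'_i)$, and raising coordinates cannot violate the other rows. Since $\tp$ is nondecreasing, a move can be carried out in stages, each of which is a move. In particular, a move with support $M$ splits into $|M|$ unit moves.

For $S\subseteq V$, let $x^S$ be obtained from $x$ by replacing $x_j$ with $\tp_j(x)$ for all $j\in S$. A \emph{parent map} of $S$ at $x$ assigns to each $j\in S$ a parent $\pi(j)\notin S$. Given one, we choose for each $j\in S$ an arc from $\pi(j)$ that attains $\tp_j(x)$, and turn it into an equation. This gives a flat $L_S$ that contains $x^S$ and has coordinates $V\sm S$. If $i\in V\sm(S\cup\pi(S))$, then the same rows enter $i$ in $L$ and in $L_S$, so the top of $i$ at $x^S$ in $L_S$ is at least $\tp_i(x)$.

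\subsection{Depth and Sampling}

For integers $h\ge0$, let
\[
w(h):=\frac1{(h+1)(h+2)}=\int_0^1q(1-q)^h\,dq .
\]
The function $w$ is decreasing, with $w(0)=\frac12$, $\sum_hw(h)=1$, and $w(h-1)\le3w(h)$ for $h\ge1$.

\begin{definition}
Let $x\in P\cap L$, let $i,j\in V$ with $i\to j$, and let $B,M\subseteq V$. The \emph{depth} of $(i,j)$ behind $B$ and the \emph{congestion} of $M$ are
\[
\delta_x(i,j,B):=\bigl|\{k\in B\sm\{i,j\}:\beta_{kj}(x)\le\beta_{ij}(x)\}\bigr|,
\qquad
W_x(M):=\sum_{i\in M}\ \sum_{j:\,i\to j}w\bigl(\delta_x(i,j,V\sm M)\bigr).
\]
The congestion of a move $(x,x')$ with support $M$ is $W_x(M)$.
\end{definition}

Note that $W_x(M)$ can only grow when $M$ grows. From now on, $T$ denotes a uniformly random subset of $V$.

\begin{lemma}\label{lem:depth}
For all $B,J\subseteq V$ and $j\in V$, the following hold.
\begin{enumerate}
\item[(a)] $\sum_{i\in B:\,i\to j}w(\delta_x(i,j,B))\le1$.
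\item[(b)] $\E\,w(\delta_x(i,j,B\sm T))\le4w(\delta_x(i,j,B))$ for all $i\in V$ with $i\to j$.
\item[(c)] $\E\,W_x(J\cap T)\le2|V|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), sort the tails by $\beta_{ij}(x)$. The $h$-th one has depth at least $h-1$. For (b), let $h=\delta_x(i,j,B)$. The new depth is binomial with parameters $h$ and $\frac12$, so the expectation is $\int_0^1q(1-q/2)^h\,dq\le4w(h)$. For (c), we may take $J=V$. The event $i\in T$ is independent of $\delta_x(i,j,V\sm T)$. By (a) and (b), each head $j$ therefore contributes at most $\frac12\cdot4$.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $\pi$ be a parent map of $S$ at $x$. Let $i\in V\sm(S\cup\pi(S))$, $B\subseteq V\sm S$ and $S\subseteq H\subseteq V$. Then
\[
\sum_{j'\in H\sm S:\,i\to j'}w\bigl(\delta_{x^S}(i,j',B)\bigr)\le3\sum_{j\in H:\,i\to j}w\bigl(\delta_x(i,j,B)\bigr),
\]
where the left side refers to $L_S$ and the right side to $L$.
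\end{lemma}
\begin{proof}
Given $j'$, take an arc of $L_S$ that attains $\beta_{ij'}(x^S)$. In $L$, this arc goes from $i$ to some $j\in\{j'\}\cup\pi^{-1}(j')\subseteq H$, and it attains $\beta_{ij}(x)$. Different $j'$ give different $j$. The coordinates in $B\cup\{i\}$ keep their values. All their bounds on $j$, except those from $j'$, become bounds on $j'$ through one increasing map. So the depth of $(i,j')$ is at least that of $(i,j)$ minus one.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $J\subseteq V$, and let $\pi:J\to V\cup\{0\}$ have no fixed point. Put $S:=\{j\in J\cap T:\pi(j)\notin T\}$. Given at most three nonnegative functions of $T$, there is an outcome in which $|S|\ge|J|/8$ and each function is at most $25$ times its expectation.
\end{lemma}
\begin{proof}
Since $|S|\le|J|$ and $\E|S|\ge|J|/4$, we have $|S|\ge|J|/8$ with probability at least $1/7$. By Markov's inequality, some function is too large with probability at most $3/25<1/7$.
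\end{proof}

\section{Key Polyhedral Tools}\label{sec:tools}

\begin{definition}
A set $S\subseteq V$ is \emph{admissible} at $x$ in $L$ if it has a parent map at $x$, $|S|\ge|V|/64$, and $W_x(S)\le50|V|$.
\end{definition}

Admissible sets always exist, by Lemma~\ref{lem:depth}(c) and Lemma~\ref{lem:sample} with $J=V$. We use them to round each $x\in P$ to a vertex $\rho(x)$ of $P\cap L(x)$:
\begin{itemize}
\item if $\dim L(x)\le n_0$, let $\rho(x)$ be any vertex of $P\cap L(x)$;
\item otherwise, fix an admissible set $S(x)$ at $x$ in $L(x)$, and let $\rho(x):=\rho(x^{S(x)})$.
\end{itemize}
The recursion ends because $L(x^{S(x)})$ is a proper subspace of $L(x)$.

Let $D(x,x')$ be the distance between $\rho(x)$ and $\rho(x')$ in the graph of $P$. The function $D$ is symmetric and satisfies the triangle inequality. By Theorem~\ref{thm:larman},
\begin{equation}\label{eq:base}
D(x,x')\le2^{\dim L}m\qquad\text{for every flat $L$ and all }x,x'\in P\cap L .
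\end{equation}
Our induction concerns the quantity
\[
F(n):=\max\{D(x,x'):(x,x')\text{ is a move of congestion}\le200n\text{ in a flat of dimension}\le n\}.
\]
In this section we show that the choices made in the definition of $\rho$ matter little. We first change the admissible set, and then the flat.

\begin{lemma}\label{lem:exchange}
Let $n\ge2n_0$ and $\theta n<\dim L\le n$. If $S_1$ and $S_2$ are admissible at $x$ in $L$, then $D(x^{S_1},x^{S_2})\le4F(\theta n)$.
\end{lemma}
\begin{proof}
Put $\eta:=\lceil n/1000\rceil$. Suppose that $R\subseteq U\subseteq V$, that $|R|\ge\eta$, that $W_x(U)\le50n$, and that $R$ has a parent map with values outside $U$. Then $(x^R,x^U)$ is a move in $L_R$, and $\dim L_R\le\theta n$. By Lemma~\ref{lem:contract} with $B=V\sm U$ and $H=V$, its congestion is at most $150n\le200\theta n$. Hence
\begin{equation}\label{eq:RU}
D(x^R,x^U)\le F(\theta n).
\end{equation}

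By Lemma~\ref{lem:depth}(c), we have $W_x(T)\le50n$ with probability at least $24/25$. For $l=1,2$ we have $|S_l|\ge|V|/64>10^4$, so Chebyshev's inequality gives $|S_l\cap T|\ge|V|/200\ge3\eta$ with probability at least $0.99$. Fix a set $T$ with these three properties, and parent maps $\pi_1,\pi_2$ of $S_1,S_2$.

Choose $R_0\subseteq S_1\cap T$ of size $2\eta$, and then $R_2\subseteq(S_2\cap T)\sm\pi_1(R_0)$ of size $\eta$. Let $R_1:=R_0\sm\pi_2(R_2)$, so that $|R_1|\ge\eta$. The set $U:=R_1\cup R_2$ is contained in $T$, and it is disjoint from both $\pi_1(R_1)$ and $\pi_2(R_2)$. Therefore \eqref{eq:RU} applies to each consecutive pair in the sequence $x^{S_1},x^{R_1},x^{U},x^{R_2},x^{S_2}$.
\end{proof}

\begin{theorem}\label{thm:junction}
Let $n\ge2n_0$, and let $L$ be any flat of dimension at most $n$ that contains $x\in P$. If $S$ is admissible at $x$ in $L$, then $D(x,x^S)\le8F(\theta n)$.
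\end{theorem}
\begin{proof}
If $\dim L\le\theta n$, then $D(x,x^S)\le F(\theta n)$ by definition. Otherwise, turn monotone rows that are tight at $x$ into equations, one at a time. Stop as soon as the resulting flat $L'$ has dimension at most $\theta n$ or equals $L(x)$.

The dimension has dropped by at most $\lceil n/1000\rceil$. So the set $J$ of coordinates that were neither fixed nor merged has size at least $|V|-2\lceil n/1000\rceil\ge|V|/8$. Each $j\in J$ is a coordinate of both flats, and the same rows enter it in both. Choose a parent $\pi(j)$ in $L$. In $L'$ it gives a parent of $j$ that is either $\pi(j)$ itself, a merged coordinate, or $0$.

Apply Lemma~\ref{lem:sample} to the congestions of $J\cap T$ in $L$ and in $L'$. By Lemma~\ref{lem:depth}(c), we obtain a set $S^*\subseteq J$ that is admissible in both flats, and $x^{S^*}$ is the same point in both. Lemma~\ref{lem:exchange} gives $D(x^S,x^{S^*})\le4F(\theta n)$. It remains to bound $D(x,x^{S^*})$.

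\emph{Case 1: $\dim L'\le\theta n$.} Then $D(x,x^{S^*})\le F(\theta n)$ by definition.

\emph{Case 2: $\dim L'>\theta n$.} Then $L'=L(x)$ and $\dim L(x)>n_0$, so $\rho(x)=\rho(x^{S(x)})$. Lemma~\ref{lem:exchange}, applied in $L'$, gives $D(x,x^{S^*})=D(x^{S(x)},x^{S^*})\le4F(\theta n)$.
\end{proof}

\section{Moves}\label{sec:moves}

We now bound $F$. We start with a single moving coordinate. It may be the parent of almost all the others, in which case they have to follow it.

\begin{lemma}\label{lem:unit}
There is an absolute constant $c$ such that, for $n\ge2n_0$, every unit move $(x,x')$ in a flat of dimension at most $n$ satisfies
\[
D(x,x')\le O(m^2n^c)+32\sum_{h\ge0:\ \theta^hn\ge2n_0}2^hF(\theta^{h+1}n).
\]
\end{lemma}
\begin{proof}
A \emph{sweep} consists of a flat $L$, a partition $V=A\cup B$, an ordering of $A$ with first element $r$, and a curve $y:[a,b]\to P\cap L$ with $a<b$, such that:
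\begin{itemize}
\item $y_r(t)=t$, and $y_j(t)$ is constant for $j\in B$;
\item for $j\in A\sm\{r\}$ we have $y_j(t)=\min_{i\in N(j)}\beta_{ij}(y(t))$, where $N(j)$ is a nonempty set of earlier elements $i\in A$ with $i\to j$.
\end{itemize}
The coordinates in $A$ are continuous and increasing in $t$. The \emph{size} of the sweep is $|B|+1$, and its \emph{cost} is $D(y(a),y(b))$. Put $s(r):=1$ and $s(j):=\sum_{i\in N(j)}s(i)$, and define the potential
\[
\Psi:=\sum_{i\in A}s(i)\Bigl(1+\sum_{j\in B:\,i\to j}w\bigl(\delta_{y(a)}(i,j,B)\bigr)\Bigr).
\]
The given unit move is a sweep with $A=\{r\}$, size at most $n$, and $\Psi\le n$.

For a given $t$, choose for each $j\in A\sm\{r\}$ an arc that attains the minimum defining $y_j(t)$, and turn it into an equation. This merges all of $A$. We obtain a flat $L^t$ that contains $y(t)$ and has coordinates $B\cup\{r\}$. Each $j\in B$ has the same top at $y(t)$ in $L^t$ as in $L$.

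\begin{claim}\label{cl:leaf}
The cost of a sweep is at most $2^{|B|+1}m^2\Psi$.
\end{claim}
\begin{proof}
There are $s(j)$ sequences $r=i_0,i_1,\dots,i_l=j$ with $i_{h-1}\in N(i_h)$ for all $h$. The function $y_j$ is the minimum, over these sequences, of the compositions of the one-variable functions $\beta_{i_{h-1}i_h}$. Each of these functions is increasing and concave, and has at most as many affine pieces as there are arcs from $i_{h-1}$ to $i_h$. When increasing functions are composed, their numbers of breakpoints at most add. Each composition is therefore a minimum of at most $m$ affine functions, and $y_j$ has at most $m\,s(j)$ pieces.

It follows that $[a,b]$ splits into at most $m\Psi$ intervals on which $y$ is affine. On each of them, one choice of arcs attains all the minima throughout, so the curve stays in one flat of dimension $|B|+1$. Now apply \eqref{eq:base}.
\end{proof}

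\begin{claim}\label{cl:split}
Suppose that $2n_0\le|B|+1\le\nu$. Then there are at most two sweeps, each of size at most $\theta\nu$ and potential at most $1000\Psi$, whose total cost is at least $D(y(a),y(b))-32F(\theta\nu)$.
\end{claim}
\begin{proof}
For $j\in B$, let
\[
\alpha_j(t):=\min_{i\in A}\beta_{ij}(y(t)),\qquad
\sigma_j:=\min_{k\in B\cup\{0\}}\beta_{kj}(y(a)),\qquad
\tau_j:=\sup\bigl(\{a\}\cup\{t:\alpha_j(t)<\sigma_j\}\bigr).
\]
Then $\tp_j(y(t))=\min\{\alpha_j(t),\sigma_j\}$. The function $\alpha_j$ is either continuous and increasing, or identically $\infty$. Let $\tau$ be a median of the $\tau_j$. We build one sweep on each of $[a,\tau]$ and $[\tau,b]$, omitting an interval that is a single point.

In both cases the new curve is $y(t)^S$, where $S$ comes from Lemma~\ref{lem:sample} applied to a set $J\subseteq B$ with $|J|\ge|B|/4$. Thus $|S|\ge(|B|+1)/64$, and the new size is at most $\theta\nu$. Two of the three functions in that lemma are the congestions of $J\cap T$ at $y(t)$ in $L^t$, for the two endpoints $t$ of the interval. The set $S$ will have a parent map at both endpoints, so it is admissible there by Lemma~\ref{lem:depth}(c). Theorem~\ref{thm:junction} then gives $D(y(t),y(t)^S)\le8F(\theta\nu)$ at both endpoints, which proves the statement about costs. The third function, $X$, will be an upper bound on the new potential.

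\emph{Case 1: the interval $[\tau,b]$.} Let $J:=\{j\in B:\tau_j\le\tau\}$. Each $j\in J$ has top $\sigma_j$ on the whole interval, attained by a fixed arc with tail $\pi(j)\in B\cup\{0\}$. So $y(t)^S$ is a sweep in $L_S$ with parts $A$ and $B\sm S$, and with the same sets $N(j)$. The bounds from $A$ only grow with $t$. By Lemma~\ref{lem:contract} with $H=B$, the new potential is therefore at most
\[
X:=\sum_{i\in A}s(i)\Bigl(1+3\sum_{j\in B:\,i\to j}w\bigl(\delta_{y(a)}(i,j,B\sm T)\bigr)\Bigr).
\]
By Lemma~\ref{lem:depth}(b), $\E X\le12\Psi$.

\emph{Case 2: the interval $[a,\tau]$.} Call $j\in B$ \emph{popular} if $\sum_{l\in B:\,j\to l}w(\delta_{y(a)}(j,l,B))>4$. By Lemma~\ref{lem:depth}(a) these sums add up to at most $|B|$, so at most $|B|/4$ coordinates are popular. Let $J$ consist of the $j\in B$ that have $\tau_j\ge\tau$ and are not popular. We use Lemma~\ref{lem:sample} with $\pi\equiv0$, so that $S=J\cap T$. Each $j\in J$ has top $\alpha_j(t)$ on the whole interval, so $r$ is a parent of $j$ in $L^t$.

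For $j\in J$, define
\[
N(j):=\{i\in A: i\to j,\ \delta_{y(a)}(i,j,B)=0\},\qquad s(j):=\sum_{i\in N(j)}s(i).
\]
If $t<\tau$ and $i$ attains $\alpha_j(t)$, then $\beta_{ij}(y(a))\le\alpha_j(t)<\sigma_j$, and so $i\in N(j)$. Hence $\alpha_j(t)=\min_{i\in N(j)}\beta_{ij}(y(t))$ for $t<\tau$, and by continuity also for $t=\tau$. Thus $y(t)^S$ is a sweep in $L$ with parts $A\cup S$ and $B\sm S$, where $S$ is placed last in the ordering.

Raising $S$ only increases the bounds whose tail is in $S$, so the new potential is at most
\[
X:=\sum_{i\in A\cup J}s(i)\Bigl(1+\sum_{l\in B:\,i\to l}w\bigl(\delta_{y(a)}(i,l,B\sm T)\bigr)\Bigr).
\]
Since $w(0)=\frac12$, we have $\sum_{j\in J}s(j)\le2\Psi$. No element of $J$ is popular, so Lemma~\ref{lem:depth}(b) gives $\E X\le4\Psi+17\cdot2\Psi=38\Psi$.

In both cases, the outcome given by Lemma~\ref{lem:sample} has $X\le25\cdot38\Psi\le1000\Psi$.
\end{proof}

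Starting from the given move, apply Claim~\ref{cl:split} recursively, with $\nu=\theta^hn$ at level $h$, until the size is below $2n_0$. Level $h$ has at most $2^h$ sweeps, which accounts for the sum in the lemma. There are $O(\log n)$ levels, so we end with $n^{O(1)}$ sweeps, each of potential $n^{O(1)}$. By Claim~\ref{cl:leaf}, their total cost is $O(m^2n^c)$.
\end{proof}

\begin{theorem}\label{thm:F}
There is an absolute constant $p$ such that $F(n)=O(m^2n^p)$ for all $n\ge1$. In particular, every unit move $(x,x')$ in every flat satisfies $D(x,x')=O(m^2d^p)$.
\end{theorem}
\begin{proof}
For $n<2n_0$, the bound follows from \eqref{eq:base}. Let $n\ge2n_0$, and let $(x,x')$ be a move with support $M$ and congestion at most $200n$, in a flat $L$ of dimension at most $n$. Give each $i\in M$ the mass
\[
1+2\sum_{j:\,i\to j}w\bigl(\delta_x(i,j,V\sm M)\bigr).
\]
The total mass is at most $401n$. Put each coordinate of mass greater than $n/4$ in a group of its own, and pack the others greedily into groups of mass at most $n/2$. All groups but one have mass greater than $n/4$, so there are at most $1605$ of them. We carry out the move one group at a time. Singleton groups are handled by Lemma~\ref{lem:unit}.

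Let $(z,z')$ be the stage that raises a group $\Gamma$ of mass at most $n/2$. We show that
\begin{equation}\label{eq:group}
D(z,z')\le17F(\theta n).
\end{equation}
The points $z$ and $x$ agree on $\Gamma$ and on $V\sm M$, so $|\Gamma|+2W_z(\Gamma)\le n/2$. If $|V|\le\theta n$, then \eqref{eq:group} holds by the definition of $F$. So assume that $|V|>\theta n$.

Let $J$ be the set of $j\in V\sm\Gamma$ that have a parent $\pi(j)\notin\Gamma$ at $z$. Any other $j\in V\sm\Gamma$ has a parent $i\in\Gamma$ with $\delta_z(i,j,V\sm\Gamma)=0$, and this pair contributes $\frac12$ to $W_z(\Gamma)$. Hence $|J|\ge|V|-n/2\ge|V|/3$. For $j\in J$, the top of $j$ is the same at $z'$ as at $z$, and $\pi(j)$ is still a parent.

Apply Lemma~\ref{lem:sample} to $W_z(J\cap T)$, to $W_{z'}(J\cap T)$, and to
\[
X:=3\sum_{i\in\Gamma}\ \sum_{j:\,i\to j}w\bigl(\delta_z(i,j,V\sm(\Gamma\cup T))\bigr),
\]
which satisfies $\E X\le12W_z(\Gamma)\le3n$. We obtain a set $S$ that is admissible at both $z$ and $z'$, and $\Gamma$ is disjoint from $S\cup\pi(S)$. So $(z^S,z'^S)$ is a move with support $\Gamma$ in the flat $L_S$, which has dimension at most $\theta n$. By Lemma~\ref{lem:contract}, its congestion is at most $X\le75n\le200\theta n$. Thus $D(z^S,z'^S)\le F(\theta n)$, and two applications of Theorem~\ref{thm:junction} give \eqref{eq:group}.

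Summing over the groups, we find an absolute constant $K$ such that
\[
F(n)\le Km^2n^c+K\sum_{h\ge0:\ \theta^hn\ge2n_0}2^hF(\theta^{h+1}n).
\]
Choose $p\ge c$ with $K\sum_{h\ge0}2^h\theta^{(h+1)p}\le\frac12$. Induction on $\lceil n\rceil$ gives $F(n)\le\max\{2K,2^{2n_0}\}\,m^2n^p$. Finally, a unit move has congestion at most $d/2$, so it is covered by $F(d)$.
\end{proof}

\section{Segments}\label{sec:segments}

It remains to connect two points of $P$ by few unit moves. A \emph{chain} is a sequence of points in which each consecutive pair, in one of its two orders, is a unit move in some flat. The flats may differ from step to step.

A \emph{segment} is a pair of points $x\le x'$ in $P\cap L$, for a flat $L$. Its \emph{support} is $U:=\{j\in V:x_j<x'_j\}$. We rescale the coordinates so that $x_j=0$ and $x'_j=1$ for all $j\in U$. Then the point $y(t):=(1-t)x+tx'$ has $y_j(t)=t$ for all $j\in U$.

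An arc is \emph{inner} if both its ends are in $U$. For $j\in U$, let $g_j(t)$ be the minimum of $f_e(t)$ over the inner arcs $e$ with head $j$. Any other arc with head $j$ gives the same bound at $y(t)$ as at $x'$, and this bound is at least $1$. Hence
\begin{equation}\label{eq:cap}
t\le\min\{1,g_j(t)\}\le\tp_j(y(t))\qquad\text{for all }t\in[0,1].
\end{equation}

\begin{definition}
Let $R\subseteq U$ and $t\in(0,1)$. An inner arc $e$ \emph{leads} for $R$ at time $t$ if its tail is in $R$, and it minimizes $f_e(t)$ among the inner arcs with the same head and with tail in $R$. Ties go to the smallest row number. A coordinate $j\in U$ is \emph{unsteady} if two different arcs with head $j$ each lead for $U$ at some time.
\end{definition}

A \emph{$q$-sample} contains each element of $U$ independently with probability $q$. Let $\varphi_e(q)$ be the probability that $e$ leads for a $q$-sample at some time. The \emph{potential} of the segment is
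\[
\Phi:=\sum_{e\text{ inner}}\int_0^1\varphi_e(q)\,dq\ \le\ m .
\]

We will twice use the following fact. Given a measure of total mass at most $M$ on $(0,1)$ and $\varepsilon>0$, one can cut $(0,1)$ at no more than $M/\varepsilon$ points so that each remaining open interval has mass at most $\varepsilon$. To see this, go from left to right and place each cut as late as possible.

\begin{lemma}\label{lem:cut}
A segment with $|U|\le n$ can be cut into at most $1+12\Phi/n$ segments, each with potential at most $2n$ and at most $n/4$ unsteady coordinates.
\end{lemma}
\begin{proof}
Since the functions $f_e$ are affine, the times at which $e$ leads for $R$ form an interval $I(e,R)$. Define a measure on $(0,1)$ by
\[
\mu(Z):=\sum_{e\text{ inner}}\int_0^1\Pr\bigl[I(e,R_q)\ne\emptyset\text{ and }\inf I(e,R_q)\in Z\bigr]\,dq,
\]
where $R_q$ is a $q$-sample. Its total mass is at most $\Phi$. Cut $(0,1)$ into open intervals of mass at most $n/12$, and let $(a,b)$ be one of them. Rescaling $[a,b]$ to $[0,1]$ does not change which arcs lead.

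Fix $j$ and $R$, and consider the arcs with head $j$ that lead for $R$ at some time in $(a,b)$. At most one of them has $\inf I(e,R)\le a$, because such an arc leads at all times just after $a$. The others have their infimum in $(a,b)$. So the potential of the piece is at most $|U|+n/12\le2n$.

Suppose that $j$ is unsteady in the piece, because of two arcs $e$ and $e'$. With probability at least $q^2$, both tails lie in $R_q$, and then both arcs lead for $R_q$ at some time in $(a,b)$. So $j$ contributes at least $\int_0^1q^2\,dq=\frac13$ to $\mu((a,b))$. There are therefore at most $n/4$ unsteady coordinates.
\end{proof}

\begin{lemma}\label{lem:shrink}
Consider a segment with $|U|\le n$, $\Phi\le2n$, and at most $n/4$ unsteady coordinates. Its endpoints can be connected using at most $10n$ unit moves and at most five segments, each with support of size at most $15n/16$ and potential at most $1600n$.
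\end{lemma}
\begin{proof}
Each $g_j$ is either continuous and strictly increasing, or identically $\infty$. So it takes the value $1$ at most once. Cut $(0,1)$ into at most five open intervals, so that in each of them this happens for at most $n/4$ coordinates. Let $(a,b)$ be one of these intervals. It suffices to connect $y(a)$ and $y(b)$ by at most $2n$ unit moves and one segment of the stated kind.

Let $J$ be the set of $j\in U$ that are not unsteady and have $g_j\ne1$ on all of $(a,b)$. Then $|J|\ge|U|-n/2$. For $j\in J$ there are two possibilities. If $g_j>1$ on $(a,b)$, put $\pi(j):=0$. Otherwise $g_j<1$ on $(a,b)$, and $g_j=f_{e_j}$ for a single inner arc $e_j$. In this case let $\pi(j)$ be the tail of $e_j$.

Let $S:=\{j\in J\cap T:\pi(j)\notin T\}$, and for $t\in[a,b]$ define
\[
z_j(t):=\begin{cases}\min\{1,g_j(t)\}&\text{if }j\in S,\\ y_j(t)&\text{otherwise.}\end{cases}
\]
By \eqref{eq:cap}, the pair $(y(t),z(t))$ is a move, and it splits into at most $n$ unit moves. Let $L'$ be obtained from $L$ by turning $e_j$ into an equation for each $j\in S$ with $\pi(j)\ne0$. The curve $z$ is affine and lies in $L'$. So $(z(a),z(b))$ is a segment in $L'$, and its support is $U\sm S$. Let $\Phi'$ be its potential.

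\begin{claim}\label{cl:phi}
$\E\,\Phi'\le32\Phi$.
\end{claim}
\begin{proof}
For $k\in U$, put $\hat k:=\pi(k)$ if $k\in S$, and $\hat k:=k$ otherwise. The inner arcs of the new segment are the old inner arcs, say from $k$ to $l$, for which $\hat k$ and $\hat l$ are distinct elements of $U\sm S$. In $L'$, such an arc goes from $\hat k$ to $\hat l$.

Fix $q\in(0,1]$ and an old inner arc $e$ from $k$ to $l$. Let $R$ be a $q$-sample of $U$ that is independent of $T$. Given $T$, the set $R\sm S$ is a $q$-sample of the new support. Let $Y:=\{k,\pi(k),\pi(l)\}\cap U$, where undefined values of $\pi$ are omitted. Let $\mathcal E$ be the event that, in the old segment, $e$ leads at some time for
\[
R^*:=\{k\}\cup\bigl(R\sm(T\cup Y)\bigr).
\]

Suppose that $e$ is inner in the new segment, and leads there for $R\sm S$ at the point $z(t)$, where $t\in(a,b)$. Then $\hat k\in R$, so $R$ contains $k$ or $\pi(k)$. We show that $\mathcal E$ also holds, at the time $t':=z_k(t)$. Note that $t\le t'<1$, because $\hat k\ne0$.

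Let $e'\ne e$ be an old inner arc from some $i\in R^*$ to $l$. Either $i=k$, or $i\in R\sm S$ and $i\notin\{l,\pi(l)\}$. In both cases, $e'$ is a new inner arc with head $\hat l$ and tail in $R\sm S$, and $z_i(t)\le t'$. The bounds that $e$ and $e'$ put on $l$ become bounds on $\hat l$ through the same increasing map. Since $e$ leads, we get
\[
f_e(t')=f_e(z_k(t))\le f_{e'}(z_i(t))\le f_{e'}(t').
\]
The first inequality is strict unless $e$ has the smaller row number. So $e$ leads for $R^*$ at time $t'$.

The event $\mathcal E$ depends only on $R$ and $T$ outside $Y$. Hence $e$ leads in the new segment with probability at most $2q\Pr[\mathcal E]$. On the other hand, $R\sm T$ is a $(q/2)$-sample of $U$. Independently of $\mathcal E$, it meets $Y$ exactly in $\{k\}$ with probability at least $q/8$, and in that case it equals $R^*$. Therefore $\varphi_e(q/2)\ge\frac q8\Pr[\mathcal E]$. Altogether,
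\[
\E\,\Phi'\le16\sum_{e\text{ inner}}\int_0^1\varphi_e(q/2)\,dq\le32\Phi.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:sample} and Claim~\ref{cl:phi}, there is an outcome with $|S|\ge|J|/8$ and $\Phi'\le25\cdot64n=1600n$. Its support has size $|U\sm S|\le\frac78|U|+\frac n{16}\le\frac{15}{16}n$.
\end{proof}

\begin{theorem}\label{thm:chain}
There is an absolute constant $c'$ such that any two points of $P$ are connected by a chain of $O(md^{c'})$ unit moves.
\end{theorem}
\begin{proof}
Let $G(n)$ be the supremum, over the segments with $|U|\le n$ and $\Phi\le2000n$, of the length of a shortest chain between the endpoints. We have $G(n)=0$ for $n<1$. Since $1600\le2000\cdot\frac{15}{16}$, Lemmas~\ref{lem:cut} and~\ref{lem:shrink} give
\[
G(n)\le24001\,\bigl(10n+5G(15n/16)\bigr).
\]
So $G(n)=O(n^{c'})$ for some absolute constant $c'\ge1$.

Now let $u,v\in P$. Both $(u,u\vee v)$ and $(v,u\vee v)$ are segments in the flat $\R^d$, with potential at most $m$. By the same two lemmas with $n=d$, each of them can be replaced by a chain of length at most $(1+12m/d)(10d+5G(15d/16))$.
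\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every nonempty polyhedron $P\subseteq\R^d$ with $m$ rows that satisfies (P1) and (P2) has diameter $O(m^3d^C)$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:F} and~\ref{thm:chain}, we have $D(u,v)=O(m^3d^{p+c'})$ for all $u,v\in P$. If $u$ and $v$ are vertices with $\dim L(u)=\dim L(v)=0$, then $\rho(u)=u$ and $\rho(v)=v$, so $D(u,v)$ is their distance in the graph. When all rows are monotone, this covers all vertices.

In general, let $u$ be a vertex with $k:=\dim L(u)\ge1$. Then $k$ of the rows that are tight at $u$ are linearly independent on $L(u)$. In the coordinates of $L(u)$ they have at most $2k$ nonzero coefficients in total. So some coordinate $j$ occurs in at most two of them.

Let $Q$ be the face of $P\cap L(u)$ on which those of the $k$ rows that do not involve $j$ are tight. It has dimension at most two, and it contains both $u$ and $u^{\{j\}}$. The point $u^{\{j\}}$ lies in a flat of dimension $k-1$. The intersection of $Q$ with this flat is a nonempty face, so it has a vertex $u'$, and $\dim L(u')<k$. By Theorem~\ref{thm:larman}, the distance from $u$ to $u'$ is at most $4m$. Repeating this step, we get from any vertex to one with $\dim L(\cdot)=0$ along at most $4dm$ edges.
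\end{proof}

\begin{corollary}\label{cor:main}
The following polyhedra, with $d$ variables and $m$ inequalities, have diameter $O(m^3d^C)$:
\begin{enumerate}
\item[(a)] dual generalized flow polyhedra that are bounded from above or from below, and in particular all dual generalized flow polytopes;
\item[(b)] the value polyhedra $\{y: y_i\ge r_e+\gamma_ey_j\text{ for every action }e\text{ from }i\text{ to }j\}$ of deterministic Markov decision processes, with arbitrary discount factors $0\le\gamma_e<1$;
\item[(c)] 2VPI polytopes described by monotone and covering inequalities.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (c) is a special case of Theorem~\ref{thm:main}. The map $y\mapsto-y$ preserves monotone systems, which gives (a). For (b), take a state $i$ that minimizes $y_i$, and any action $e$ at $i$. Then $y_i\ge r_e/(1-\gamma_e)$. So the polyhedron is bounded from below, and (a) applies.
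\end{proof}

We end with three remarks on the scope of the result. First, the exponent $C$ given by our proof is very large, and we have not tried to reduce it. Second, the paths we construct need not improve any linear objective, so they do not yield a pivot rule.

Third, we do not settle the question for all 2VPI polyhedra. Theorem~\ref{thm:main} applies whenever (P1) and (P2) hold after changing the signs of some variables. Condition (P2) guarantees that every coordinate has a parent. Condition (P1) guarantees that raising a coordinate never tightens a bound on another one, which all three of $W$, $\Psi$ and $\Phi$ rely on. Whether a polynomial bound holds without these conditions remains open.

\end{document}
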